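\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EDNR}{\textsc{EDNR}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}

\title{The Approximability of Loss Minimization for\\Electrical Flows over Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In electrical distribution network reconfiguration, a single root supplies the demands of an $n$-vertex graph along a spanning tree, and the tree is to be chosen so that the resistive loss is smallest.
A shortest-path tree is an $n$-approximation, whereas the strongest known lower bound is APX-hardness.
We close this gap.
First, we show that approximation within $n^{1-\varepsilon}$ is NP-hard for every $\varepsilon>0$, and that approximation within $n^{1/2-\varepsilon}$ is NP-hard even on grids.
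Second, we determine the best possible exponent in the two basic special cases: it is $1/3$ for uniform resistances and $2/3$ for uniform demands.
The corresponding algorithms are deterministic, and improve the previous factors $O(\sqrt n)$ and $n$, respectively.
The reductions rest on a cascade in which one path is forced to collect geometrically growing demands.
\end{abstract}

\section{Introduction}

This paper determines how well the electrical distribution network reconfiguration (\EDNR) problem can be approximated in polynomial time.
The problem goes back to Merlin and Back~\cite{MB}.
Distribution networks are built with redundant lines but operated as trees, and the operator wishes to select the tree that wastes the least energy.

Formally, an instance consists of a connected undirected graph $G=(V,E)$ with $n$ vertices, a root $r\in V$, rational demands $d_v\ge0$ for $v\ne r$, and rational resistances $r_e\ge0$ for $e\in E$. We put $d_r=0$.
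For a spanning tree $T$ rooted at $r$ and a vertex $v\neq r$, the \emph{load} $F_T(v)$ is the total demand of $v$ and its descendants, and $e_T(v)$ is the edge from $v$ to its parent.
The task is to minimize the \emph{loss}
\[
L(T):=\sum_{v\ne r} r_{e_T(v)}\,F_T(v)^2 .
\]
We write $\OPT$ for the minimum loss.
Demands are \emph{uniform} if $d_v=1$ for all $v\ne r$, and resistances are \emph{uniform} if $r_e=1$ for all $e$.
We think of demands as travelling toward the root.
Loads do not decrease in this direction, so for every $v\ne r$,
\begin{equation}\label{eq:basic}
L(T)\ge F_T(v)^2\cdot(\text{total resistance of the $v$--$r$ path in $T$}).
\end{equation}

\subsection{Related work}
Khodabakhsh, Yang, Basu, Nikolova, Caramanis, Lianeas and Pountourakis~\cite{Kho} established NP-hardness, even with uniform demands and resistances.
Gupta, Khodabakhsh, Mortagy and Nikolova~\cite{Gupta} gave the first approximation guarantees, including the factor $n$ for a shortest-path tree.
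For grids with uniform demands and resistances and the root at a corner, they obtained the factor $2+o(1)$.
Ito, Kakimura, Kamiyama, Kobayashi and Okamoto~\cite{Ito}, whose paper is the starting point of this work, lowered this to $9/8+o(1)$ and showed that the non-uniform problem is NP-hard on grids.

The closest work is by Wallisch, Benigni, Hartmann and Kellerhals~\cite{Wal}.
They showed that \EDNR{} is APX-hard, and gave a randomized $O(\sqrt n)$-approximation for uniform resistances.
They also studied a more general problem with several sources, that is, vertices of negative demand.
There they proved hardness within $\Omega(\log^2 n)$ for two sources, and within $n^{1-\varepsilon}$ for many sources, even on planar graphs.
For a single source, no constant-factor approximation had been ruled out.

A spanning tree defines a \emph{confluent} flow, in which each vertex forwards everything along one edge.
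Chen, Rajaraman and Sundaram~\cite{CRS} studied the congestion of such flows, and Chen, Kleinberg, Lov\'asz, Rajaraman, Sundaram and Vetta~\cite{Chen} proved a logarithmic rounding theorem that we use as a subroutine.
Polynomial hardness for capacitated routing problems has been obtained by inserting many copies of an NP-hard path problem into a larger network.
This idea is due to Guruswami, Khanna, Rajaraman, Shepherd and Yannakakis~\cite{Gur}.
Azar and Regev~\cite{AR} used exponentially large demands to obtain a larger exponent for unsplittable flows, and Shepherd and Vetta~\cite{SV} applied both ideas to capacitated confluent flows.
Our reductions belong to this line of work, although \EDNR{} has no capacities.

\subsection{Our contributions}
We give lower and upper bounds, summarized in Table~\ref{tab:results}.

First, we prove that \EDNR{} is NP-hard to approximate within $n^{1-\varepsilon}$.
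Thus, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm has a better exponent than the shortest-path tree.
This holds even if $G-r$ is planar.
On grids, we strengthen the NP-hardness result of Ito et al.~\cite{Ito} to hardness within $n^{1/2-\varepsilon}$.

Second, we give an $O(n^{1/3}\log^{2/3}n)$-approximation for uniform resistances and an $O(n^{2/3}\log^{2/3}n)$-approximation for uniform demands.
Our reduction shows that both exponents are optimal.

\begin{table}[t]
\centering
\caption{Approximability of \EDNR. The exponents in the first three rows are tight. The notation $\tilde O$ hides a factor $\log^{2/3}n$.}
\label{tab:results}
\smallskip
\begin{tabular}{lllll}
\hline
& \multicolumn{2}{l}{Previously known} & \multicolumn{2}{l}{This paper}\\
Instances & Hardness & Algorithm & Hardness & Algorithm\\
\hline
General & APX-hard~\cite{Wal} & $n$~\cite{Gupta} & $n^{1-\varepsilon}$ & \\
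Uniform demands & NP-hard~\cite{Kho} & $n$~\cite{Gupta} & $n^{2/3-\varepsilon}$ & $\tilde O(n^{2/3})$\\
Uniform resistances & NP-hard~\cite{Kho} & $O(\sqrt n)$~\cite{Wal} & $n^{1/3-\varepsilon}$ & $\tilde O(n^{1/3})$\\
Both uniform & NP-hard~\cite{Kho} & $O(\sqrt n)$~\cite{Wal} & $n^{2/7-\varepsilon}$ & $\tilde O(n^{1/3})$\\
Grids & NP-hard~\cite{Ito} & $n$~\cite{Gupta} & $n^{1/2-\varepsilon}$ & \\
\hline
\end{tabular}
\end{table}

The main ideas are as follows.
In the reductions, one large demand travels along a road that consists of several stages.
In a yes-instance, it avoids all the small demands beside the road.
In a no-instance, it collects many of them in each stage that it completes.
It can escape by taking an exit intended for a small demand, and with a single stage this possibility limits the gap to about $\sqrt n$.
We therefore double the small demands from one stage to the next, and divide the resistance of the exits by four.
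By the time the exits are cheap, the path has become so heavy that each of them is as costly as the first.

The algorithms select a set $A$ of vertices to be served by a shortest-path tree, and route all other demands to $A$ with bounded load.
The quadratic loss is then controlled by two linear quantities, which we preserve during rounding by means of linear programming duality.
For uniform resistances, the main step is to find a small set $A$. We extract it from a relaxation with one copy of the graph for each scale of load.

\section{Hardness of Approximation}

This section proves the following two theorems.

\begin{theorem}\label{thm:hard}
For every fixed $\varepsilon>0$, it is NP-hard to approximate \EDNR{} within
\begin{itemize}
\item[(a)] $n^{1-\varepsilon}$ in general,
\item[(b)] $n^{2/3-\varepsilon}$ when demands are uniform,
\item[(c)] $n^{1/3-\varepsilon}$ when resistances are uniform,
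\item[(d)] $n^{2/7-\varepsilon}$ when both are uniform.
\end{itemize}
This holds even if $G-r$ is planar and all demands and resistances are integers bounded by a polynomial in $n$.
\end{theorem}

\begin{theorem}\label{thm:grid}
For every fixed $\varepsilon>0$, it is NP-hard to approximate \EDNR{} within $n^{1/2-\varepsilon}$ on $n$-vertex grids (Cartesian products of two paths), even if the root is a corner and all demands and resistances are integers bounded by a polynomial in $n$.
\end{theorem}

Some constructions use edges of resistance zero. This is inessential: replacing zero by $1/(n(\sum_v d_v)^2)$ changes every loss by at most one.

\subsection{Walled graphs and the cascade}

A \emph{walled graph} is a connected plane graph $H$ of maximum degree at most four, with two vertices $s,t$ of degree one and a nonempty family of pairwise disjoint simple curves, called \emph{walls}.
Each wall joins interior points of two edges of $H$ and is otherwise disjoint from $H$.
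No edge contains more than one end of a wall, and $s,t$ lie on the outer face of the whole drawing.
An $s$--$t$ path in $H$ is \emph{admissible} if it contains at most one end of each wall.

The next lemma is a planar form of the hardness of paths avoiding forbidden pairs~\cite{GMO}, and is close to the hardness of noncrossing paths due to Kratochv\'{\i}l, Lubiw and Ne\v{s}et\v{r}il~\cite{KLN}.
We prove it in the form that we need.

\begin{lemma}\label{lem:walls}
It is NP-hard to decide whether a walled graph has an admissible path.
\end{lemma}
\begin{proof}
We reduce from \textsc{Planar 3SAT}~\cite{Lic}, the NP-complete satisfiability problem for formulas with at most three literals per clause and a planar variable--clause incidence graph $I$.
We may assume that $I$ is connected, since two components can be joined by a clause containing a variable from each and a new variable.
Draw $I$ in the plane and call its edges \emph{wires}.

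The boundary of a thin neighborhood of a spanning tree of $I$ is a simple closed curve that crosses each non-tree wire twice.
Deform it to touch every vertex of $I$ once, and delete a short part bordering the unbounded region.
This yields a simple curve $C$ whose ends $s,t$ lie on the outer face.
Call the vertices of $I$ and the crossings of $C$ with wires \emph{stations}.
The stations cut the wires into \emph{pieces}.

Enclose each station in a small topological rectangle that $C$ enters on the left and leaves on the right, and that the pieces meet on the top and bottom sides at distinct horizontal positions.
Erase the inside, and join the entry to the exit by at most three left-to-right monotone curves, called \emph{branches}.
Assign each piece at the station to a branch as follows.
\begin{itemize}
\item A variable has one branch for each truth value. A piece is assigned to the value that falsifies the literal of its wire.
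\item A clause or a crossing has a separate branch for each of its pieces.
\end{itemize}
Let the branches cross one another so that, at the position of each piece, the assigned branch is the one nearest to that piece.
A constant number of crossings per piece suffices.
Extend each piece vertically to its branch and declare it a wall.

Make every entry, every exit and every crossing of two branches a vertex.
Around each crossing of two branches, add four short walls, one between each two consecutive edges.
Finally, subdivide edges so that each contains at most one wall end.
The result is a walled graph of polynomial size.

The short walls forbid exactly the turns at crossings of branches.
Thus an admissible path is a choice of one branch per station such that no piece has both of its branches chosen.
Given such a choice, consider the wire selected by a clause.
Going from the clause toward the variable, each crossing station on this wire is forced to choose the branch of its piece on the variable's side.
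The variable is then forced to satisfy the literal. Hence the formula is satisfiable.

Conversely, take a satisfying assignment and let each clause select the wire of a true literal.
At crossing stations, choose the branch on the variable's side for selected wires, and the branch on the clause's side for the other wires.
This gives an admissible path.
\end{proof}

Fix a walled graph $H$ with $q$ walls, and let $h=|V(H)|+|E(H)|$, so that $q\le h$.
For positive integers $k,\gamma,\delta$ to be chosen later, put
\[
M:=4^k,\qquad \ell_i:=4^{k-i}\gamma\quad(1\le i\le k).
\]
Take $k$ copies of $H$ and identify $t$ in each copy with $s$ in the next.
In all our constructions, $G-r$ contains a subdivision $R$ of this graph, called the \emph{road}.
The subdivided $i$th copy is the \emph{stage} $R_i$, and its ends are $s_{i-1}$ and $s_i$.
The following lemma gives the lower bound for all our no-instances.

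\begin{lemma}\label{lem:cascade}
Suppose that, for each $i$, every path from a vertex of $R_i$ to $r$ whose first edge is not in $R$ has resistance at least $\ell_i$.
Let $T$ be a spanning tree and $Q$ its $s_0$--$r$ path.
Suppose that $F_T(s_i)\ge 2^iM\delta$ for $i=0$ and for every $i$ such that $Q$ begins with an $s_0$--$s_i$ path in $R$.
Then $L(T)\ge M^3\delta^2\gamma/4$.
\end{lemma}
\begin{proof}
Let $Q'$ be the longest initial subpath of $Q$ contained in $R$, and let $i$ be the largest index with $s_i$ on $Q'$.
Then $Q'$ ends in $R_{i+1}$ if $i<k$, and in $R_k$ otherwise.
In both cases the rest of $Q$ has resistance at least $4^{k-i-1}\gamma$.
Applying \eqref{eq:basic} to $s_i$ gives
$L(T)\ge (2^iM\delta)^2\,4^{k-i-1}\gamma=M^3\delta^2\gamma/4$.
\end{proof}

\subsection{Hardness for general graphs}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We first describe the construction in terms of \emph{weights} and \emph{links}.
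For each stage $i$ and each wall, let $e,e'$ be the two edges joined by the wall.
Subdivide $e$ by vertices $u_1,\dots,u_M$ and $e'$ by vertices $u'_1,\dots,u'_M$, and add vertices $z_1,\dots,z_M$ of weight $2^i\delta$.
For each $j$, add four links $z_ju_j$, $z_ju'_j$, $u_jr$, $u'_jr$ of resistance $\ell_i$.
Number the vertices so that the paths $u_jz_ju'_j$ can be drawn side by side along the wall.
Finally, give $s_0$ weight $M\delta$, and add a link $s_kr$ of resistance $\ell_k=\gamma$.

Links and weights are realized as follows.
\begin{itemize}
\item In cases (a) and (b), a link is a single edge, and all other edges have resistance $0$.
In cases (c) and (d), a link of resistance $\ell$ is a path with $\ell$ edges, and all edges have resistance $1$.
\item In cases (a) and (c), the weights are the demands, and all other demands are $0$.
In cases (b) and (d), a vertex of weight $w$ receives $w-1$ pendant neighbors, and all non-root vertices have demand $1$.
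\end{itemize}
In every case $G-r$ is planar. We choose the parameters $\gamma,\delta$, and define an exponent $\alpha$, by
\[
\begin{array}{c|cccc}
 & \text{(a)}&\text{(b)}&\text{(c)}&\text{(d)}\\ \hline
\gamma&1&1&M&M\\
\delta&1&1&1&M^2\\
\alpha&1&3/2&3&7/2
\end{array}
\]
The road and the vertices $z_j$ account for $O(khM)$ vertices.
In (c) and (d), the links have $O(hM\sum_i\ell_i)=O(hM^3)$ inner vertices.
In (b) and (d), there are $O(hM\sum_i2^i\delta)=O(hM^{3/2}\delta)$ pendant neighbors.
Hence
\begin{equation}\label{eq:size}
n=O(khM^{\alpha}).
\end{equation}

Suppose that $H$ has no admissible path. We check the hypotheses of Lemma~\ref{lem:cascade} for an arbitrary spanning tree $T$.
A path to $r$ that leaves $R_i$ by an edge outside $R$ traverses a whole link of resistance $\ell_i$.
Clearly $F_T(s_0)\ge M\delta$.
If $Q$ begins with an $s_0$--$s_i$ path in $R$, where $i\geq1$, then this path contains all the vertices $u_j,u'_j$ of some wall in stage $i$.
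The path in $T$ from $z_j$ to $r$ passes through $u_j$ or $u'_j$, and therefore through $s_i$.
This holds for all $M$ values of $j$, so $F_T(s_i)\ge2^iM\delta$. Thus
\begin{equation}\label{eq:no}
\OPT\ge M^3\delta^2\gamma/4 .
\end{equation}

Next, suppose that $H$ has an admissible path $P$, and let $\hat P$ be the $s_0$--$s_k$ path in $R$ that follows $P$ in every stage.
Name the two edges of each wall so that $e$ is not on $P$.
Take $\hat P$, the link $s_kr$, all edges to pendant neighbors, and all links $z_ju_j$ and $u_jr$.
For walls with $e'$ not on $P$, also take the links $u'_jr$.
From each remaining link, take all edges except the one incident with $R$.
This is a tree, and it misses only the copies of vertices of $H$ that are not on $P$.
Attach these by road edges of their own stage to obtain a spanning tree $T$.

Each edge to a pendant neighbor contributes at most $1$ to $L(T)$, for a total of $O(hM^{3/2}\delta)$.
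We disregard the resistance of these edges from now on, and bound the loss of each subtree hanging from $r$ by its squared total demand times its total resistance, including its edge to $r$.

The subtree containing $\hat P$ has demand $O(khM\delta)$ and resistance $O(kh\gamma)$; here we use $\gamma=M$ in (c) and (d).
There are $O(khM)$ other subtrees.
Each belongs to a single stage $i$ and consists of parts of at most three links, at most $h$ further road vertices, and the pendant neighbors of at most one vertex $z_j$.
It has resistance $O(h\ell_i)$ and demand $O(h2^i\delta)$; here we use $\ell_i\le\delta$ in (d).
Its loss is therefore $O(h^3M\delta^2\gamma)$. Altogether,
\begin{equation}\label{eq:yes}
\OPT=O(k^3h^4M^2\delta^2\gamma).
\end{equation}

By \eqref{eq:size}, the ratio between \eqref{eq:no} and \eqref{eq:yes} is at least $n^{1/\alpha}/(kh)^{O(1)}$.
Let $k=\lceil K\log_2h\rceil$ for a constant $K$.
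Then the construction has polynomial size and $n\ge M\ge h^{2K}$.
If $K$ is large enough in terms of $\varepsilon$, the ratio exceeds $n^{1/\alpha-\varepsilon}$ for all sufficiently large $h$.
The theorem follows from Lemma~\ref{lem:walls}.
\end{proof}

We note a sharper consequence. Start from a 3SAT formula of length $m$, so that $h=m^{O(1)}$, and take $k=\lceil\sqrt m\rceil$.
Then $n=2^{\Theta(\sqrt m)}$ and $kh=(\log n)^{O(1)}$.
Hence, for some constant $c$, a polynomial-time $(n^{1/\alpha}/\log^cn)$-approximation would solve 3SAT in time $2^{O(\sqrt m)}$, contrary to the exponential time hypothesis.

\subsection{Hardness for grids}

In a grid we cannot join the small demands directly to the root.
Instead, they reach the boundary along disjoint paths, and the walls act as obstacles.

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Let $\gamma=\delta=1$.
Regarding wall ends as vertices and walls as edges, we obtain a plane graph of maximum degree at most four.
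Such a graph has an orthogonal drawing with the same embedding in a grid of polynomial size, computable in polynomial time~\cite{Tam}.
Refine and enlarge the grid, and prolong the edges at $s$ and $t$ by disjoint paths through the outer face.
We obtain a drawing in a $b\times b$ grid $\Gamma$, with $b=h^{O(1)}$, in which $s$ and $t$ are the left and right ends of an inner row and nothing else touches the boundary.
Call the bounded faces of $\Gamma$ \emph{cells}.

Let $N=2qM$. Insert $N$ rows between every two consecutive rows of $\Gamma$, with \emph{local indices} $1,\dots,N$, and do the same for columns.
Call the resulting grid a \emph{box}.
For each wall, choose an edge of $\Gamma$ on it, and assign $M$ of the numbers $1,\dots,N$ to each of the two cells incident with this edge, using every number exactly once overall.
Let $z_j$ be the vertex with local indices $(j,j)$ in the cell to which $j$ is assigned.

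The grid $G$ consists of $k$ boxes side by side, consecutive boxes sharing a column, and one additional column on the right.
Its root is the top left corner.
The $k$ drawings of $H$ form the road $R$.
The vertex $s_0$ has demand $M$, each $z_j$ in the $i$th box has demand $2^i$, and all other demands are $0$.
Edges incident with an inner vertex of a wall have resistance $M^3$.
Any other edge that is not in $R$ but is incident with $R$ has resistance $\ell_i$, where $i$ is least such that the edge is incident with $R_i$.
All remaining edges have resistance $0$.
We have $n=O(kb^2q^2M^2)$.

Suppose that $H$ has no admissible path, and let $T$ be a spanning tree with $L(T)<M^3$.
Then no path in $T$ from a vertex of positive demand to $r$ visits an inner vertex of a wall.
Assume that the $s_0$--$r$ path $Q$ of $T$ begins with an $s_0$--$s_i$ path in $R$, where $i\ge1$.
This path contains both ends of a wall in the $i$th box.
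The wall and the part of $Q$ between its ends form a cycle, and $r$ lies outside this cycle.
One of the two cells chosen for the wall lies inside it.
The paths from the $M$ corresponding vertices $z_j$ to $r$ must meet the cycle, and can do so only on $Q$.
Hence $F_T(s_i)\ge2^iM$.
The other hypotheses of Lemma~\ref{lem:cascade} hold by construction, so $\OPT\ge M^3/4$.

Next, suppose that $H$ has an admissible path $P$.
The union $W$ of $P$, the walls, and the left and right sides of $\Gamma$ is a forest.
By planar duality, from every cell one can reach the top or bottom side through a sequence of cells, crossing only edges of $\Gamma$ that are not in $W$.

We claim that a box contains $N$ vertex-disjoint paths from $z_1,\dots,z_N$ to its top and bottom rows that avoid $W$.
By Menger's theorem, it suffices to find one such path avoiding any given set $X$ of fewer than $N$ vertices.
There are $j$ and $j'$ such that $X$ meets no row of local index $j$ and no column of local index $j'$.
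Start at $z_j$ and move along its row to the position $(j,j')$ of its cell.
Then follow the above sequence of cells, using only rows of local index $j$ and columns of local index $j'$.
This walk avoids $W$ and $X$, which proves the claim.

Take these paths in every box, stopping each at its first vertex in the top or bottom row.
Add the top row, the last column and the bottom row of $G$, which form a path of resistance $0$ starting at $r$.
Add also the $k$ copies of $P$ and the edge from $s_k$ to the last column.
The result is a tree containing all positive demands, and we extend it arbitrarily to a spanning tree.
The demand at $s_0$ causes loss $M^2$.
In the $i$th box, the disjoint paths use $O(b^2N)$ edges of positive resistance in total, since all such edges are incident with $R_i$.
Each contributes $4^i\ell_i=M$.
Thus $\OPT=O(kb^2qM^2)$.

The ratio between the two bounds is at least $n^{1/2}/(kh)^{O(1)}$, and we choose $k$ as in the proof of Theorem~\ref{thm:hard}.
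\end{proof}

\section{Improved Approximation}

We now match the exponents in cases (b) and (c) of Theorem~\ref{thm:hard}. Both results hold for arbitrary graphs.

\begin{theorem}\label{thm:demand}
\EDNR{} with uniform demands and arbitrary resistances has a deterministic polynomial-time $O(n^{2/3}\log^{2/3}n)$-approximation algorithm.
\end{theorem}

\begin{theorem}\label{thm:resistance}
\EDNR{} with uniform resistances and arbitrary demands has a deterministic polynomial-time $O(n^{1/3}\log^{2/3}n)$-approximation algorithm.
\end{theorem}

\subsection{From fractional routings to spanning trees}

Let $\dist(v)$ be the distance from $v$ to $r$ with respect to resistances, and fix a shortest-path tree $S$ rooted at $r$.
A set $A\subseteq V$ is \emph{closed} if it contains $r$ and all ancestors in $S$ of its members.

A \emph{routing to $A$} is a finite family of paths with positive weights such that each path meets $A$ exactly in its last vertex, and the paths starting at each vertex $v$ have total weight $d_v$.
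Paths with a single vertex are allowed.
Let $f_e$ be the total weight of the paths using the edge $e$, and $x_a$ the total weight of the paths ending at $a\in A$.
The \emph{length} of the routing is $\sum_er_ef_e$.
Its \emph{congestion} is the maximum, over $v\notin A$, of the total weight of the paths containing $v$.
It is \emph{confluent} if its paths lie in a forest each of whose components has exactly one vertex in $A$.

\begin{lemma}\label{lem:complete}
Given a confluent routing to a closed set $A$ with congestion $\kappa$ and length $\Lambda$, one can find in polynomial time a spanning tree $T$ with
\[
L(T)\le \kappa\Lambda+\Bigl(\sum_{a\in A}x_a\sqrt{\dist(a)}\Bigr)^2 .
\]
\end{lemma}
\begin{proof}
Extend the forest to a spanning forest with one vertex of $A$ in each component, and add the edges of the tree $S[A]$.
An edge $e$ of the forest carries load $f_e\le\kappa$, so these edges contribute at most $\kappa\Lambda$.
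The loads on the edges of $S[A]$ form the vector $\sum_ax_a\chi_a$, where $\chi_a$ is the incidence vector of the $a$--$r$ path in $S$.
For the seminorm $\|g\|=(\sum_er_eg_e^2)^{1/2}$ we have $\|\chi_a\|=\sqrt{\dist(a)}$, and the triangle inequality gives the second term.
\end{proof}

To make a routing confluent, we use the following known result.

\begin{theorem}[Chen et al.~\cite{Chen}]\label{thm:chen}
Consider a directed graph with nonnegative vertex demands and $\sigma\geq1$ sinks.
Suppose that some flow sends all demands to the sinks so that, at every vertex, the demand plus the incoming flow is at most $1$.
Then one can find in deterministic polynomial time a flow sending all demands to the sinks in which every vertex uses at most one outgoing arc, and this quantity is at most $1+\ln\sigma$ at every vertex.
\end{theorem}

This theorem does not control costs.
We apply it in a subgraph in which, on average over the demands, even the most expensive path is cheap.

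\begin{lemma}\label{lem:round}
Let a closed set $A$ and rationals $\theta>0$, $\lambda\ge0$ and $p_a\ge0$ $(a\in A)$ be given.
Define the \emph{cost} of a routing to $A$ as $\lambda\sum_er_ef_e+\sum_ap_ax_a$.
If some routing has congestion at most $\theta$ and cost at most $Z$, then one can find in polynomial time a confluent routing with congestion $O(\theta\log n)$ and cost at most $2Z$.
\end{lemma}
\begin{proof}
The demands in $A$ contribute the same amount to the cost of every routing, so we may assume that they are zero. We may also assume that some other demand is positive.
Let $U=V\setminus A$.
For each $u\in U$ and each edge $uv$, create an arc $(u,v)$ of cost $c_{uv}=\lambda r_{uv}+p_v$, where $p_v:=0$ for $v\in U$.
For $\mu>0$, consider the linear program
\[
\min\Bigl\{\sum_{(u,v)}c_{uv}g_{uv}\ \Bigm|\ g\ge0,\ \ g^{\rm out}(u)-g^{\rm in}(u)=d_u\ \text{ and }\ g^{\rm out}(u)\le\mu\ \ (u\in U)\Bigr\}.
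\]
Its dual, with the convention $\pi_a=0$ for $a\in A$, is
\[
\max\Bigl\{\sum_{u\in U}d_u\pi_u-\mu\sum_{u\in U}y_u\ \Bigm|\ y\ge0,\ \ \pi_u-\pi_v\le c_{uv}+y_u\ \text{ for all arcs }(u,v)\Bigr\}.
\]
Compute optimal solutions $g$ and $(\pi,y)$ for $\mu=2\theta$.
Put $\Pi=\sum_ud_u\pi_u$ and $Y=\theta\sum_uy_u$.
Strong duality gives $\Pi-2Y\ge0$.
The pair $(\pi,y)$ is also dual feasible for $\mu=\theta$, where the primal optimum is at most $Z$. Hence $\Pi-Y\le Z$, and so
\[
\Pi=2(\Pi-Y)-(\Pi-2Y)\le2Z .
\]
By complementary slackness, every arc with $g_{uv}>0$ satisfies $c_{uv}\le\pi_u-\pi_v$.
Therefore \emph{every} path from $u$ to $A$ in the support of $g$ costs at most $\pi_u$.

In this support, replace the head of each arc entering $A$ by a separate sink.
There are at most $n^2$ sinks, and each vertex, including each sink, carries at most $2\theta$.
After scaling, Theorem~\ref{thm:chen} gives a flow in the support in which each vertex uses at most one outgoing arc and carries at most $2\theta(1+2\ln n)$.
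Following these arcs from the vertices of positive demand defines a confluent routing to $A$.
Its cost is at most $\Pi\le2Z$.
\end{proof}

For uniform demands, a ball around the root is a good choice of $A$.

\begin{proof}[Proof of Theorem~\ref{thm:demand}]
Choose an integer $\theta=\Theta(n^{2/3}/\log^{1/3}n)$, and let
$A=\{v\mid\dist(v)\le\OPT/\theta^2\}$.
This set is closed.
There are at most $n$ distinct balls around $r$, so the algorithm can try them all and keep the best tree found.

Let $T^*$ be an optimal tree, and send each demand along $T^*$ until it first meets $A$.
By \eqref{eq:basic}, every $v\notin A$ satisfies $F_{T^*}(v)^2\le\OPT/\dist(v)\le\theta^2$, so this routing has congestion at most $\theta$.
Its length is at most $\OPT$, because each load is an integer and hence at most its square.
Apply Lemma~\ref{lem:round} with $\lambda=1$ and $p=0$, and then Lemma~\ref{lem:complete}.
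Since $\sum_ax_a\le n$, the resulting tree has loss at most
\[
O(\theta\log n)\cdot\OPT+\frac{n^2}{\theta^2}\,\OPT=O(n^{2/3}\log^{2/3}n)\cdot\OPT.\qedhere
\]
\end{proof}

\subsection{A lower bound on the optimal value}

From now on, resistances are uniform.
By scaling, we assume that the demands are integers, not all zero.
Call the numbers $1,2,4,\dots,2^{\lceil\log_2\sum_vd_v\rceil}$ \emph{levels}. There are polynomially many of them.

The \emph{layered network} has a sink $r$ and a node $(v,D)$ for each vertex $v\ne r$ and each level $D$.
For adjacent vertices $u,v\ne r$ and levels $D\le D'$, it has an arc from $(u,D)$ to $(v,D')$.
For each neighbor $u$ of $r$ and each level $D$, it has an arc from $(u,D)$ to $r$.
Consider flows that send $d_v$ units from the copies of each $v$ to $r$, where $d_v$ may be divided among the copies arbitrarily.
Let $g_{v,D}$ be the total flow leaving $(v,D)$, and define
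\begin{equation}\label{eq:lp}
B:=\min\Bigl\{\sum_{v,D}D\,g_{v,D}\ \Bigm|\ g_{v,D}\le D\text{ for all }(v,D)\Bigr\}.
\end{equation}
This is a linear program of polynomial size.

\begin{lemma}\label{lem:lower}
The program \eqref{eq:lp} is feasible, and $0<B\le2\,\OPT$.
\end{lemma}
\begin{proof}
Let $T^*$ be an optimal tree.
For each $v\neq r$ of positive load, let $D_v$ be the least level with $D_v\ge F_{T^*}(v)$. Then $D_v<2F_{T^*}(v)$.
These levels do not decrease toward $r$, so we can route the demands along $T^*$ through the nodes $(v,D_v)$.
This flow is feasible and has value $\sum_vD_vF_{T^*}(v)\le2\,\OPT$.
Also $B\ge\sum_vd_v>0$.
\end{proof}

Fix an optimal flow for \eqref{eq:lp}.
Its support is acyclic, since cancelling a cycle would lower the value.
Decompose it into a family $\mathcal P$ of polynomially many weighted paths ending at $r$.
We will use the fact that numbers $\xi_D$ with $0\le \xi_D\le D$ for each level $D$ satisfy
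\begin{equation}\label{eq:square}
\Bigl(\sum_D\xi_D\Bigr)^2\le2\sum_D\xi_D\sum_{D'\le D}\xi_{D'}\le4\sum_DD\,\xi_D .
\end{equation}
In particular, the Cauchy--Schwarz inequality, which is also the source of the factor $\sqrt n$ in~\cite{Wal}, gives
\begin{equation}\label{eq:length}
\sum_{v,D}g_{v,D}\le\Bigl(n\sum_v\bigl(\textstyle\sum_Dg_{v,D}\bigr)^2\Bigr)^{1/2}\le2\sqrt{nB}.
\end{equation}
The purpose of the levels is the following estimate, which holds wherever the paths are stopped.

\begin{lemma}\label{lem:stop}
On each path in $\mathcal P$, select at most one node other than $r$.
Let $x_{v,D}$ be the total weight of the paths whose selected node is $(v,D)$. Then
\[
\sum_{v,D}D\,x_{v,D}\,\dist(v)\le B
\qquad\text{and}\qquad
\sum_v\Bigl(\sum_Dx_{v,D}\Bigr)^2\dist(v)\le4B .
\]
\end{lemma}
\begin{proof}
From $(v,D)$ onward, a path visits at least $\dist(v)$ nodes other than $r$, all of level at least $D$.
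Thus it contributes at least $D\,\dist(v)$ times its weight to $B$.
This proves the first inequality.
The second follows from the first and \eqref{eq:square}, because $x_{v,D}\le g_{v,D}\le D$.
\end{proof}

\subsection{Upper bounds based on the layered network}

We now construct the closed set.

\begin{lemma}\label{lem:core}
Given a rational $\tau>0$, one can find in polynomial time a closed set $A$ and a routing to $A$ with congestion at most $4\tau$, length at most $2\sqrt{nB}$, and
\[
\sum_{a\in A}x_a\sqrt{\dist(a)}\le 2B/\tau .
\]
\end{lemma}
\begin{proof}
Initially all paths in $\mathcal P$ are \emph{active}.
Scan the nodes $(v,D)$ in a topological order of the support of the flow.
If the active paths through $(v,D)$ have total weight greater than $\tau^2/D$, mark this node, select it on those paths, and make them inactive.
By the first inequality of Lemma~\ref{lem:stop},
\[
\sum_{(v,D)\text{ marked}}\tau^2\,\dist(v)\le B .
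\]
Let $A$ be the smallest closed set containing every vertex with a marked copy.
A marked copy of $v$ accounts for at most $\dist(v)$ vertices of $A\setminus\{r\}$, so $|A\setminus\{r\}|\le B/\tau^2$.

Cut each path in $\mathcal P$ at its first node that is $r$ or a copy of a vertex of $A$.
Project the retained initial part to a walk in $G$, and shorten the walk to a path with the same ends.
This gives a routing to $A$, of length at most $2\sqrt{nB}$ by \eqref{eq:length}.

Let $v\notin A$.
If the retained part of a path contains $(v,D)$, then no earlier node on that path is marked.
Hence the path was still active when $(v,D)$ was scanned.
As $(v,D)$ was not marked, such paths have total weight at most $\tau^2/D$.
Their weight is also at most $g_{v,D}\le D$.
The congestion is therefore at most
\[
\sum_D\min\{D,\tau^2/D\}\le\sum_{D\le\tau}D+\sum_{D>\tau}\frac{\tau^2}{D}\le4\tau .
\]

Finally, apply Lemma~\ref{lem:stop} again, now selecting the nodes other than $r$ at which the paths were cut.
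It gives $\sum_{a\in A\setminus\{r\}}x_a^2\,\dist(a)\le4B$.
Since $\dist(r)=0$, the Cauchy--Schwarz inequality yields
\[
\sum_{a\in A}x_a\sqrt{\dist(a)}\le\sqrt{|A\setminus\{r\}|}\cdot\sqrt{4B}\le2B/\tau.\qedhere
\]
\end{proof}

It remains to balance the two terms in Lemma~\ref{lem:complete}.

\begin{proof}[Proof of Theorem~\ref{thm:resistance}]
Let $\rho=n^{1/3}\log^{2/3}n$.
Solve \eqref{eq:lp}, and choose rationals $\tau=\Theta(\sqrt{B/\rho})$ and $\lambda=\Theta(\sqrt{\rho/n})$.
Compute $A$ by Lemma~\ref{lem:core}, and put $p_a=\lceil\sqrt{\dist(a)}\,\rceil$ for $a\in A$.
Distances are integers, so $p_a\le2\sqrt{\dist(a)}$.
The routing of Lemma~\ref{lem:core} thus has cost at most
\[
Z:=2\lambda\sqrt{nB}+4B/\tau=O(\sqrt{\rho B}).
\]
Lemma~\ref{lem:round} with $\theta=4\tau$ gives a confluent routing with congestion $O(\tau\log n)$ and cost at most $2Z$.
Its length is at most $2Z/\lambda=O(\sqrt{nB})$, and it satisfies $\sum_ax_a\sqrt{\dist(a)}\le2Z$.
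By Lemma~\ref{lem:complete}, we obtain a spanning tree $T$ with
\[
L(T)=O\bigl(\tau\sqrt{nB}\,\log n+Z^2\bigr)=O\bigl(\sqrt{n/\rho}\,\log n+\rho\bigr)\cdot B=O(\rho B).
\]
Lemma~\ref{lem:lower} now gives $L(T)=O(\rho)\cdot\OPT$.
\end{proof}

\section{Concluding Remark}

Two rows of Table~\ref{tab:results} are not settled.
Assuming $\mathrm P\ne\mathrm{NP}$, the best exponent lies between $2/7$ and $1/3$ when demands and resistances are both uniform, and between $1/2$ and $1$ on grids and on planar graphs.
In the planar case, our reduction spends about $M^2$ vertices to let $M$ disjoint paths go around the walls.
It would be interesting to know whether this is unavoidable, and whether planar instances admit an $n^{1/2+o(1)}$-approximation.

\end{document}
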